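\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\pow}{\mathsf{pow}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\mis}{\mathsf{mis}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\att}{\mathsf{att}}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Constant-Factor Approximation of\\ Closest Leaf Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A $k$-leaf power records which pairs of species are close in an evolutionary tree. When the data contain errors, reconstructing the tree becomes the problem \textsc{Closest $k$-Leaf Power}: turn a given graph into a $k$-leaf power by adding and deleting as few edges as possible. For $k=2$ this is correlation clustering. To our knowledge, no constant-factor approximation was known for any larger $k$. We give a randomized polynomial-time constant-factor approximation for every fixed $k$, on all graphs and with no restriction on the degrees of the tree. The same holds for Steiner roots. We also show that \textsc{Closest $k$-Leaf Power} has no approximation scheme for any $k\geq 2$, unless $\mathsf{P}=\mathsf{NP}$.
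\end{abstract}

\section{Introduction}

Take a tree $T$, and join two of its leaves whenever their distance is at most $k$. The resulting graph on the leaves is a \emph{$k$-leaf power}, and $T$ is a \emph{$k$-leaf root} of it. Nishimura, Ragde and Thilikos \cite{NRT02} and Lin, Kearney and Jiang \cite{LKJ00} proposed such graphs as a model of phylogenetic reconstruction: we are told which species are similar, and we look for a tree that explains this. A single wrong observation may be enough to rule out every tree. What the application calls for is therefore a tree that contradicts few observations. Finding the best such tree is the problem \textsc{Closest $k$-Leaf Power}.

The error-free case is by now well understood. Lafond \cite{Laf23} showed that $k$-leaf powers can be recognized in polynomial time for each fixed $k$. Without a bound on $k$ the picture changes. Høgemo \cite{Hog24}, whose paper is our starting point, showed that the smallest suitable $k$, the \emph{leaf rank}, can be exponential in the number of vertices. Dupré la Tour, Lafond and Ndiaye \cite{DLN26} then proved that recognition is NP-complete, both when $k$ is part of the input and when it is unrestricted. Any approximation algorithm must recognize the instances of cost zero, so the question of approximation is one about fixed $k$.

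Much less is known in the presence of errors. For $k=2$ the problem is correlation clustering, which has a constant-factor approximation \cite{BBC04} and is APX-hard \cite{CGW05}. Dom et al.\ showed NP-hardness for larger $k$, and fixed-parameter tractability in the number of edits for $k=3$ and $k=4$ \cite{DGHN06,DGHN08}. In a variant due to Chen, Jiang and Lin \cite{CJL03}, all internal degrees of the tree lie between $3$ and a constant $\Delta$. For this variant, Chen \cite{Che08} obtained constant factors when $k=2$ and when $k=\Delta=3$. Constant factors are also known for fitting a tree metric to a full table of distances \cite{CDKPT21,Kip23}. Our input is much poorer, as it says nothing about how far apart two non-adjacent vertices are.

In this paper we show that \textsc{Closest $k$-Leaf Power} has a randomized polynomial-time constant-factor approximation for every fixed $k$ (Theorem~\ref{thm:main}). On inputs of cost zero the algorithm finds a $k$-leaf root, so this is an error-tolerant form of Lafond's theorem. We complement it by ruling out an approximation scheme for each $k$ (Theorem~\ref{thm:hard}).

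Looking at small obstructions cannot suffice, since for $k\geq5$ there are infinitely many minimal ones even among strongly chordal graphs \cite{DLNV24}. Instead we improve a solution repeatedly, an outline also followed by Gupta et al.\ \cite{GLLMW19} for vertex deletion problems. Each round has two parts. First we describe most of the input by rectangles in its adjacency matrix. The incidence graph of these rectangles is close to being tree-like, and theorems of Włodarczyk \cite{Wlo25} and of Jacob, Lochet and Paul \cite{JLP25} give us a decomposition of it. A good root need not follow this decomposition, and a dynamic program that follows the root cannot remember which vertices it has used. In the second part we therefore allow it to use a vertex several times, and afterwards keep the vertices that were used exactly once. A flow argument shows that these vertices account for most of the old errors.

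We proceed as follows. Section 2 fixes terminology and states the results we import. Section 3 builds the rectangle model. Section 4 proves the main result, and Section 5 proves the lower bound. We close with some open questions.

\section{Basic Notions}

Throughout, $k\geq2$ is fixed and $V$ is a set of $n\geq3$ vertices. Constants, including those hidden by $O(\cdot)$ and $\Omega(\cdot)$ and the exponents of polynomials, depend only on $k$. In a rooted forest $D$, each node is its own ancestor and descendant, and $D_x$ is the set of descendants of $x$. For a vertex set $U$, we write $\partial U$ for the set of edges with exactly one end in $U$, and $N(U)$ for the set of neighbors of $U$ outside $U$.

\begin{definition}[Matrix, rectangle]
A \emph{matrix} is a set $M\subseteq V\times V$ of \emph{entries}, and $M(u)=\{v\mid (u,v)\in M\}$. A graph on $V$ is identified with the symmetric matrix that consists of its adjacent pairs and the diagonal. A \emph{rectangle} is a matrix $A\times B$. Its \emph{sides} are its set of \emph{rows} $A$ and its set of \emph{columns} $B$. The two sides may intersect.
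\end{definition}

\begin{definition}[Closest $k$-leaf power]
For a tree $T$ whose leaves include $V$, let $\pow(T)=\{(u,v)\in V\times V\mid \dist_T(u,v)\leq k\}$. The graph $\pow(T)$ is a \emph{$k$-leaf power} with \emph{root} $T$. For a graph $G$ on $V$, we let $\opt_k(G)$ be the minimum of $\frac12|G\sd H|$ over all $k$-leaf powers $H$ on $V$.
\end{definition}

Leaves outside $V$ can be pruned, so this is the usual definition. Induced subgraphs and disjoint unions of $k$-leaf powers are $k$-leaf powers, and their roots are easy to construct. By shortening long paths, we can give any $k$-leaf power a root with $O(n)$ nodes. We regard roots as rooted trees, with a path added at the top so that each vertex of $V$ has depth at least $k$. Put $q=2k+1$.

\begin{definition}[Block]
For a node $t$ of a root $T$, let $L(t,j)$ be the set of vertices of $V$ exactly $j$ levels below $t$. The \emph{blocks} of $T$ are the non-empty rectangles $L(t,i)\times L(t,j)$ with $i+j\in\{k-1,k\}$.
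\end{definition}

\begin{lemma}\label{lem:blocks}
The blocks partition $\pow(T)$, and the transpose of a block is a block. Each vertex is a row of at most $q$ blocks. Distinct blocks with the same row depth and the same column depth share no row and no column.
\end{lemma}
\begin{proof}
Suppose that the depth of $u$ minus the depth of $v$ is $h$, with $|h|\leq k$. Exactly one pair $i,j\geq0$ has $i-j=h$ and $i+j\in\{k-1,k\}$. Since $\dist_T(u,v)$ has the parity of $h$, it is at most $k$ if and only if the $i$th ancestor of $u$ is the $j$th ancestor of $v$. There are $q$ pairs $(i,j)$ in all, and the claims follow.
\qed\end{proof}

\begin{definition}[Layout, treebandwidth]
A \emph{layout} of a graph is a rooted forest on its vertex set in which every edge of the graph joins an ancestor to a descendant. Its \emph{bandwidth} is the largest distance in the forest between the ends of an edge. The \emph{treebandwidth} of the graph is the least bandwidth of a layout.
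\end{definition}

Restricting the ancestor order to a subgraph gives a layout of no larger bandwidth. A connected subgraph has a highest vertex, which is an ancestor of all its vertices. Treewidth is at most treebandwidth. A \emph{fan} is a path together with a universal vertex. We use the following known results.

\begin{description}
\item[(K1)] For fixed $\tau$, finding a minimum-weight vertex set whose deletion leaves treewidth at most $\tau$ has a randomized polynomial-time constant-factor approximation \cite{Wlo25}.
\item[(K2)] A graph class has bounded treebandwidth if and only if it has bounded treewidth and excludes some fan as a topological minor. For such a class, layouts of bounded bandwidth can be computed in polynomial time \cite{JLP25}.
\item[(K3)] On graphs of bounded treewidth, a minimum-weight edge set with a fixed monadic second-order (MSO) property can be found in polynomial time \cite{ALS91}.
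\item[(K4)] Suppose that for every vertex set $Y$ of a graph, one can delete $p$ vertices so that no component contains more than half of $Y$. Then the treewidth is $O(p)$ \cite{RS86}.
\end{description}

\begin{lemma}\label{lem:layout}
For each constant $\beta_0$ there are a constant $\beta\geq1$ and a randomized polynomial-time algorithm as follows. Given a graph $\Sigma$ with positive edge weights $w$, it finds an edge set $F_0$ and a layout of $\Sigma-F_0$ of bandwidth at most $\beta$. With probability at least $1-4^{-|V(\Sigma)|}$, we have $w(F_0)=O(w(F))$ for every $F$ such that $\Sigma-F$ has treebandwidth at most $\beta_0$.
\end{lemma}
\begin{proof}
Let $\tau=\max(\beta_0,2)$. Subdividing edges does not affect whether the treewidth is at most $\tau$. Subdivide each edge, give its weight to the new vertex, and make the old vertices prohibitively heavy. Then (K1) finds edges of weight $O(w(F))$ whose deletion leaves treewidth at most $\tau$. Keeping the best valid answer from independent runs gives the stated probability.

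By (K2), some fixed fan is not a topological minor of $\Sigma-F$. Using (K3), we destroy all subdivisions of this fan by deleting further edges of weight at most $w(F)$. Now (K2) provides the layout.
\qed\end{proof}

\section{Construction of the Rectangle Model}

Sections 3 and 4 describe one round of the algorithm. We are given the input graph $G$ and a current solution $H'=\pow(T')$. For the analysis we fix an optimal solution $H=\pow(T)$, where $T$ has $O(n)$ nodes. Write
\[
e'(v)=|G(v)\sd H'(v)|,\qquad e(v)=|G(v)\sd H(v)|,
\]
and let $\mu'=|G\sd H'|$ and $\mu=|G\sd H|$ be their sums over $V$. Our aim is a $k$-leaf power that differs from $G$ in at most $\mu'/2+O(\mu)$ entries. Thus multiples of $\mu$ are harmless, while multiples of $\mu'$ must be kept small. Put $\varepsilon=1/12$.

A \emph{model} is a family $\mathcal Z$ of non-empty rectangles, each of one of three kinds: \emph{base}, \emph{plus} or \emph{minus}. We let $S$ be the union of the base rectangles. The \emph{matrix $M$ of the model} is obtained from $S$ by first removing all minus rectangles and then adding all plus rectangles. Write $d(v)=|G(v)\sd S(v)|$.

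\begin{lemma}\label{lem:model}
For some constant $r\geq2$, we can compute in polynomial time a model with $|G\sd M|\leq\varepsilon\mu'+O(\mu)$ whose family of base rectangles is closed under transposition. It has the following properties, also with rows and columns interchanged.
\begin{description}
\item[(R1)] Each vertex is a row of at most $r$ rectangles.
\item[(R2)] The base rectangles lie in distinct blocks of $T'$. If the base rectangle $A\times B$ lies in the block $A'\times B'$, then $|B'|\leq2|B|$, and $e'(u)\leq|B|/10$ for all $u\in A$.
\item[(R3)] Each minus rectangle lies in a base rectangle. If $u$ is a row of a plus or minus rectangle $A\times B$, then $d(u)\leq r|B|$, and at least $0.9|B|$ entries of this row lie in $G\setminus S$ (for plus) or in $S\setminus G$ (for minus).
\end{description}
\end{lemma}
\begin{proof}
\emph{Base rectangles.} From each block $A'\times B'$ of $T'$, delete the rows $u$ with $e'(u)>|B'|/20$ and the columns $v$ with $e'(v)>|A'|/20$. If at least half of the rows and half of the columns remain, they form a base rectangle. Otherwise discard the block. This is symmetric and gives (R2). The deleted rows and columns contain at most $40q\mu'$ entries in all, and they make up at least half of each discarded block. Hence $\mu_S:=|G\sd S|\leq81q\mu'$.

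\emph{Targets and windows.} Let $0<\eta\leq1/10$ be a small constant. We partition $G\sd S$ into \emph{targets}. One target is $G\setminus S$, for which we choose plus rectangles. Each base rectangle $z$ gives a target $z\setminus G$, for which we choose minus rectangles.

Each target $R$ is treated separately and greedily. An entry of $R$ has \emph{score} $1$ until it is covered by a rectangle chosen for $R$, and score $0$ afterwards. An entry outside $R$ has score $-1/\eta$. For integers $1\leq a,b\leq n$ and vertices $p,p'$ with $d(p)\leq b/\eta$ and $d(p')\leq a/\eta$, the \emph{window} $(a,b,p,p')$ is
\[
\{u\mid (u,p')\in R,\ d(u)\leq b/\eta\}\times\{v\mid (p,v)\in R,\ d(v)\leq a/\eta\}.
\]
It has at most $a/\eta$ rows and $b/\eta$ columns. If $R=z\setminus G$, it lies in $z$.

In a window we can find a subrectangle whose total score is within $\eta ab$ of the maximum, by exhaustive sampling as in \cite{AKK99}. For every sequence of $s=\lceil\eta^{-8}\rceil$ columns, take the rows with positive score on the sequence, and then the best columns for these rows. To see that this works, draw the sequence uniformly, with repetition, from the columns $B^*$ of an optimal subrectangle. This estimates the score of each row on $B^*$ with standard deviation at most $|B^*|/(\eta\sqrt s)$. A wrong decision about a row costs at most the error of its estimate. The expected total loss is thus at most $ab/(\eta^3\sqrt s)\leq\eta ab$.

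\emph{The greedy step.} Suppose that this search finds a rectangle of score at least $3\eta ab$ in some window. Repeatedly delete from it a row of score less than $\eta^2b$ or a column of score less than $\eta^2a$. This loses at most $2\eta ab$, so a non-empty rectangle remains, and we add it to the model. We repeat as long as possible. Each step covers a new entry, so there are at most $n^2$ steps.

Each row $u$ of a chosen rectangle has at least $\eta^2b\geq\eta^3d(u)>0$ newly covered entries. It has at most $\eta$ times as many entries outside $R$ as it has newly covered ones. This proves (R1) and (R3) with $r=q+\eta^{-3}$.

Let $U$ be the set of entries that are never covered by a rectangle of their own target. Every entry of $G\sd M$ lies in $U$, or lies in a chosen rectangle but outside the target of that rectangle. Hence $|G\sd M|\leq|U|+\eta\mu_S$.

\emph{Few entries stay uncovered.} All but $\mu$ entries of $U$ lie in $H\sd S$. Give each base rectangle an independent random bit. In a block $Z$ of $T$, keep the rows that are rows only of base rectangles with bit $0$, and the columns that are columns only of base rectangles with bit $1$. No entry of $S$ survives, and each entry of $Z\setminus S$ survives with probability at least $4^{-q}$. So some rectangle inside $Z\setminus S$ contains a $4^{-q}$ fraction of $U\cap(Z\setminus S)$. Likewise, for each base rectangle $z$, some rectangle inside $z\setminus H$ contains a $4^{-q}$ fraction of $U\cap(z\setminus H)$. Call these the \emph{test rectangles}. They are disjoint subsets of $H\sd S$, and each vertex is a row of at most $2q$ of them and a column of at most $2q$.

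Consider a test rectangle with $a$ rows and $b$ columns. Let $R$ be the corresponding target, $G\setminus S$ or $z\setminus G$, and let $f$ be the number of entries of the test rectangle outside $R$. These entries lie in $G\sd H$. Delete the rows with $d(u)>b/\eta$ and the columns with $d(v)>a/\eta$. Over all test rectangles, this deletes at most $4q\eta\mu_S$ entries.

If the remainder $A\times B$ is non-empty, it has a row $p$ with at most $f/|A|$ entries outside $R$, and a column $p'$ with at most $f/|B|$ such entries. The window $(a,b,p,p')$ then contains all but $2f$ entries of $A\times B$. When the greedy process has stopped, every subrectangle of this window has score less than $4\eta ab$. Therefore $|U\cap(A\times B)|\leq4\eta ab+(2+1/\eta)f$. Summing gives
\[
4^{-q}(|U|-\mu)\leq 4q\eta\mu_S+4\eta(\mu_S+\mu)+(2+1/\eta)\mu .
\]
Since $\mu_S\leq81q\mu'$, a sufficiently small $\eta$ completes the proof.
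\qed\end{proof}

\begin{definition}[Incidence graph]
The \emph{incidence graph} $\Sigma$ has vertex set $V\cup\mathcal Z$. It has an edge $vz$ whenever $v$ is a row or a column of $z=A\times B$. The weight $w(vz)$ is $|B|$ if $v$ is only a row, $|A|$ if it is only a column, and $|A|+|B|$ if it is both. Each edge is labeled with its role (row, column or both), and each rectangle with its kind.
\end{definition}

The labels determine $M$. By the same rule, any bipartite graph $\Theta$ with such labels has a matrix $M(\Theta)$. An edge set $F$ \emph{touches} the entry $(u,v)$ if some rectangle $z$ containing this entry has $uz\in F$ or $vz\in F$. It touches at most $w(F)$ entries.

The next lemma says that $\Sigma$ nearly fits into the unknown tree $T$. It is essential that the cost does not involve $\mu'$.

\begin{lemma}\label{lem:place}
There are an edge set $F$ with $w(F)=O(\mu)$, and a map $\varphi$ from $V$ and the non-isolated rectangles of $\Sigma-F$ to the nodes of $T$, such that:
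\begin{enumerate}
\item $\varphi(v)=v$ for $v\in V$;
\item for each edge $vz\notin F$, the node $\varphi(z)$ is an ancestor of $v$ at distance at most $3k$;
\item each node of $T$ has $O(1)$ preimages.
\end{enumerate}
\end{lemma}
\begin{proof}
A row $u$ of $A\times B$ is \emph{good} if $e(u)\leq|B|/10$, and similarly for columns. A rectangle is \emph{good} if at least $90\%$ of its rows and $90\%$ of its columns are good. Put $vz$ in $F$ if $z$ is not good, or if $v$ is neither a good row nor a good column of $z$. By (R1), the total length of all bad rows and columns is at most $20r\mu$. They make up at least a tenth of each bad rectangle, so these edges weigh $O(\mu)$.

For each minus rectangle $z$ in a base rectangle $z_0$, also put $vz$ in $F$ whenever $vz_0\in F$. As $w(vz)\leq w(vz_0)$, the weight remains $O(\mu)$ by (R1).

Call an entry of a base, plus or minus rectangle \emph{right} if it lies in $H$, $H\setminus S$ or $S\setminus H$, respectively. By (R2) and (R3), at least $80\%$ of each good row or column is right.

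Let $z=A\times B$ be a good base or plus rectangle. Any two good rows have a common neighbor in $H$, and so do any two good columns. Each good row is adjacent in $H$ to a good column. Hence all good rows and columns are within distance $3k$ of each other in $T$. Let $\varphi(z)$ be their lowest common ancestor. For a non-isolated minus rectangle $z\subseteq z_0$, put $\varphi(z)=\varphi(z_0)$. Only property 3 remains to be proved.

\emph{A small family of sets.} Let $\mathcal S$ consist of the sides of the blocks of $T$, of the blocks of $T'$, and of the base rectangles. Each vertex lies in at most $3q$ of these sets. For $Y\subseteq V$, let $\mathcal Y(Y)$ consist of the sets obtained from $Y$ in at most $q$ steps, where a step subtracts a member of $\mathcal S$ that contains more than a $1/(2q)$ fraction of the current set. Each step has at most $6q^2$ options, so $|\mathcal Y(Y)|=O(1)$.

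Let $W$ be a union of at most $q$ members of $\mathcal S$. Then some $Y'\in\mathcal Y(Y)$ satisfies
\begin{equation}\label{eq:family}
Y\setminus W\subseteq Y'\quad\text{and}\quad |Y'|\leq2|Y\setminus W|.
\end{equation}
Indeed, as long as the inequality fails, $W$ contains more than half of the current set, and we can subtract one of the sets that form $W$.

Fix a node $t$. For each $z=A\times B$ with $\varphi(z)=t$, possibly after interchanging rows and columns, we will find such a union $W$ and a set $Y$ with
\begin{equation}\label{eq:witness}
|B\cap(Y\setminus W)|=\Omega(|B|)\quad\text{and}\quad |Y\setminus W|=O(|B|).
\end{equation}
The set $Y$ will come from a list of $O(1)$ sets that depends only on $t$. By \eqref{eq:family}, a side of $z$ then contains a constant fraction of one of $O(1)$ non-empty sets $Y'$. By (R1), this can hold for only $O(1)$ rectangles.

\emph{Case 1: $z$ is a base or plus rectangle.} Call an entry \emph{central} if its row and column are good and have lowest common ancestor $t$. We claim that at least $40\%$ of some good row or column is central.

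Group the good rows and columns by the child subtree of $t$ that contains them. If $t$ itself is among them, it forms a group of its own. If there is only one group, then $A=B=\{t\}$ and the claim holds. It also holds if some good row is in a group with at most $|B|/2$ good columns. Otherwise all good rows are in the same group, and a good column from another group proves the claim.

So we may assume that a good row $u$ has at least $0.2|B|$ entries that are both central and right. For some $j\leq k$, the set $Y=L(t,j)$ contains the columns of at least a $1/(k+1)$ fraction of them. Then $\dist_T(u,t)+j\leq k$, and so $Y\subseteq H(u)$.

If $z$ is a base rectangle in the block $A'\times B'$ of $T'$, take $W=H'(u)\setminus B'$. Then $|Y\setminus W|\leq|B'|+e(u)+e'(u)\leq3|B|$. If $z$ is a plus rectangle, take $W=S(u)$. Then $|Y\setminus W|\leq e(u)+d(u)\leq(r+1)|B|$. In both cases the columns found above avoid $W$, which proves \eqref{eq:witness}.

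\emph{Case 2: $z$ is a minus rectangle in $z_0$.} By Case 1, there are $O(1)$ choices for $z_0$. Let $Y$ be the set of columns of $z_0$, let $u$ be a good row of $z$, and take $W=H(u)$. Then $Y\setminus W$ contains at least $0.8|B|$ members of $B$. It lies in $S(u)\setminus H(u)$, so its size is at most $(r+1)|B|$.
\qed\end{proof}

Replace each node of $T$ by a path through its preimages, skipping the nodes that have none. This shows that $\Sigma-F$ has bounded treebandwidth, so Lemma~\ref{lem:layout} applies.

\begin{corollary}\label{cor:layout}
With probability at least $1-4^{-n}$, we find in polynomial time an edge set $F_0$ with $w(F_0)=O(\mu)$ and a layout of $\Sigma-F_0$ of bandwidth at most a constant $\beta$.
\end{corollary}

\section{Closest $k$-Leaf Power has a Constant-Factor Approximation}

We now turn the model into a better tree, through a series of lemmas that ends in Theorem~\ref{thm:main}. The first one cuts a graph into pieces in which a given mass is well connected to a single vertex. Its induction follows an idea of Chekuri, Naves and Shepherd \cite{CNS13} for routing disjoint paths; see also \cite{EMPR16}.

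\begin{lemma}\label{lem:sinks}
For constants $\beta$ and $0<\delta\leq1$, there are a constant $\Lambda$ and a polynomial-time algorithm as follows. The input is a graph $\Theta$ with positive integer edge weights $w$, a layout $D$ of bandwidth at most $\beta$, and non-negative integer vertex masses $m$ of total $\|m\|$. The output is an edge set $F_1$ with $w(F_1)\leq\delta\|m\|$ and one \emph{sink} in each component of $\Theta-F_1$. Every vertex set $U$ without a sink satisfies
\[
m(U)\leq\delta\|m\|+\Lambda\, w(\partial U\setminus F_1).
\]
\end{lemma}
\begin{proof}
It suffices to route all but $\delta\|m\|$ of the mass to sinks in $\Theta-F_1$, sending at most $\Lambda$ times its weight through each edge. We do this by induction on $\beta$, under the weaker assumption that $|N(D_x)|\leq\beta$ whenever $m(D_x)>0$.

If $\beta=0$, each vertex of positive mass is the highest vertex of its component. We take the highest vertices as sinks.

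Let $\beta>0$ and $\kappa=\lceil3/\delta\rceil$. We process the vertices from the bottom of $D$ upwards, removing vertex sets as we go. All boundaries refer to the graph that currently remains. Put $g(Z)=m(Z)-\kappa\,w(\partial Z)$. At $x$, we maximize $g$ over the remaining subsets of $D_x$, by a minimum cut computation. If the maximum is positive, we take a largest maximizer $Z$, put $\partial Z$ in $F_1$, and remove $Z$.

After $x$ is processed, $g(U)\leq0$ for all remaining $U\subseteq D_x$. Indeed, if $Z$ was removed, then the new value of $g(U)$ is at most the old value of $g(Z\cup U)-g(Z)$. Disjoint subtrees of $D$ are non-adjacent. Hence, just before $x$ is processed, $g(U)\leq0$ for all remaining $U\subseteq D_x\setminus\{x\}$. In particular, a set removed at $x$ contains $x$. At the end no mass remains, since what is left of a tree of $D$ has empty boundary. The edges put in $F_1$ weigh at most $\|m\|/\kappa$.

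Consider the moment just before $Z$ is removed at $x$. By the max-flow min-cut theorem, the mass of $Z\setminus\{x\}$ can be routed, with congestion $\kappa$, along paths that stop at $x$ or at their first vertex outside $Z$. Move the mass of each path only as far as the highest vertex of its part inside $Z$. The mass at $x$ stays there. Let $m_Z$ be the resulting mass on $Z$.

We claim that $\Theta[Z]$ and $m_Z$ satisfy the assumption for $\beta-1$. Let $y\in Z$ have $m_Z(D_y\cap Z)>0$. If $y=x$, then $D_y$ contains $Z$, and there is nothing to prove. Otherwise some path has its whole part inside $Z$ in $D_y$. So $m(D_y)>0$, and $|N(D_y)|\leq\beta$ in $\Theta$.

This path ends at a remaining vertex outside $Z$. The component of that vertex after the removal of $Z$ is not contained in $D_x$, since otherwise we could add the component to $Z$ without decreasing $g$. We can therefore extend the path, avoiding $Z$, until it leaves $D_x$. Its first vertex outside $D_y$ lies in $N(D_y)\setminus Z$. This proves the claim.

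Apply induction to each $\Theta[Z]$ with $\delta'=\delta/(3\kappa)$, and add the deleted edges to $F_1$. Then $w(F_1)\leq(1/\kappa+\delta')\|m\|\leq\delta\|m\|$. The new deletions destroy paths carrying at most $\kappa\delta'\|m\|$ of the moved mass, and the inductive routing loses at most $\delta'\|m\|$ more. The congestions of the two routings add up. Components that have no sink yet receive an arbitrary one.
\qed\end{proof}

We apply this lemma to $\Sigma-F_0$ with $\delta=\varepsilon$, mass $e'(v)$ on each $v\in V$, and no mass on rectangles. So $w(F_1)\leq\varepsilon\mu'$. Call the components of $\Sigma-F_0-F_1$ the \emph{pieces}.

\begin{definition}[Cover]\label{def:cover}
A \emph{cover} of a piece $\Theta$ consists of the following.
\begin{itemize}
\item A graph $\hat\Theta$ with a homomorphism $\pi$ to $\Theta$ that is injective on each neighborhood. The preimages of a vertex are its \emph{copies}. The sink must have exactly one copy. Vertices and edges inherit the labels of their images.
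\item A tree $\hat T$ whose leaves include $\hat V=\pi^{-1}(V)$.
\end{itemize}
An edge at $\pi(\hat x)$ is \emph{missing} at $\hat x$ if it is not the image of an edge at $\hat x$. Let $\cut$ be the sum, over all vertices $\hat x$ of $\hat\Theta$, of the weights of the edges missing at $\hat x$. Let $\mis=|M(\hat\Theta)\sd\pow(\hat T)|$, where both matrices are on $\hat V$. The \emph{cost} of the cover is $(\Lambda+1)\cut+\mis$.
\end{definition}

A cover may omit some vertices and repeat others. Nevertheless, cheap covers yield a good solution.

\begin{lemma}\label{lem:extract}
Given a cover of each piece, of total cost $\gamma$, we can compute a root of a $k$-leaf power $H^+$ with $|G\sd H^+|\leq\gamma+3\varepsilon\mu'+O(\mu)$.
\end{lemma}
\begin{proof}
Here $\cut$ and $\mis$ denote sums over all pieces. Let $K$ be the set of vertices of $\Sigma$ with exactly one copy, and let $U$ be its complement. An edge of a piece is \emph{faithful} if both its ends are in $K$ and their copies are adjacent. Let $F_2$ consist of the edges of pieces that have an end in $K$ and are not faithful.

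Each edge $xy\in F_2$ with $x\in K$ is missing somewhere. Indeed, suppose that it is not missing at the copy of $x$. Then $y$ has at least two copies, and only one of them can be adjacent to the copy of $x$. The edge is missing at the others. Hence $w(F_2)\leq\cut$. The set $U$ contains no sink, and all edges of pieces between $K$ and $U$ lie in $F_2$. So Lemma~\ref{lem:sinks} gives $e'(U\cap V)\leq\varepsilon\mu'+\Lambda\,\cut$.

For each piece, restrict $\pow(\hat T)$ to the copies of vertices of $K\cap V$, and identify these copies with their images. Let $H^+$ be the disjoint union of these graphs and $H'[U\cap V]$. It differs from $G$ in at most $e'(U\cap V)$ entries of $U\times U$.

Now let $(u,v)$ be an entry with an end in $K$ that is not touched by $F_0\cup F_1\cup F_2$. For each rectangle $z$ containing it, both $uz$ and $vz$ are faithful. If $u$ and $v$ are in $K$ and in the same piece, the rectangles containing $(u,v)$ therefore correspond exactly to those containing its copy. So $M$ and $M(\hat\Theta)$ agree on this entry. In all other cases no rectangle contains $(u,v)$, and it lies in neither $M$ nor $H^+$. Altogether,
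\[
|G\sd H^+|\leq e'(U\cap V)+|G\sd M|+w(F_0)+w(F_1)+w(F_2)+\mis,
\]
which is at most the claimed bound.
\qed\end{proof}

To search for covers, we first get rid of large degrees. Fix a piece $\Theta$ with its layout $D$, which is a tree, and order the children of each node. Let $\bar D$ be the tree on the same nodes that joins each node to its first child and to its next sibling. It has maximum degree at most $3$. Let $D_x^\beta$ be the set of descendants of $x$ at distance at most $\beta$ in $D$. Both $D_x$ and $D_x^\beta$ induce subtrees of $\bar D$.

\begin{definition}[Expansion, diagram]
The \emph{expansion} $\Gamma$ of $\Theta$ has a vertex $(x,y)$ for each $x\in V(\Theta)$ and $y\in D_x^\beta$. An \emph{inner} edge joins $(x,y)$ to $(x,y')$ whenever $yy'$ is an edge of $\bar D$. Each edge $xy$ of $\Theta$, with $x$ above $y$, becomes an \emph{outer} edge from $(x,y)$ to $(y,y)$ with the same weight and label.

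Given a cover, we form $\hat\Gamma$ in the same way. It has one copy of the inner tree of $x$ for each copy of $x$, and one outer edge for each edge of $\hat\Theta$. The \emph{diagram} of the cover is the union of $\hat\Gamma$ and $\hat T$, in which each copy $\hat v$ of a vertex $v\in V$ is identified with $(\hat v,v)$.
\end{definition}

The graph $\Gamma$ has bounded degree, and each $y$ is the second coordinate of at most $\beta+1$ of its vertices.

\begin{lemma}\label{lem:dp}
Let $\tau$ be a constant. Among the covers of a piece whose diagrams have treewidth at most $\tau$ and at most $N$ vertices, one of minimum cost can be found in time polynomial in $n+N$.
\end{lemma}
\begin{proof}
The graphs $\hat\Gamma$ are exactly those that have a homomorphism to $\Gamma$ with three properties: it is injective on neighborhoods, no inner edge is missing anywhere, and $(s,s)$ has exactly one copy, where $s$ is the sink. This is because a connected covering space of a tree is a copy of that tree. The value $\cut$ is the total weight of missing outer edges.

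Color the diagram with constantly many colors, which distinguish inner edges, outer edges with their roles, the nodes and edges of $\hat T$, the set $\hat V$, and the kinds of rectangles. A fixed MSO sentence says that $\hat T$ is a tree with $\hat V$ among its leaves. The vertices of $\hat\Theta$ are the components of the inner edges. So a fixed MSO formula with two free vertex variables defines $M(\hat\Theta)\sd\pow(\hat T)$. By \emph{type} we mean MSO type of a fixed quantifier rank large enough for both formulas. There are constantly many types.

Every graph of treewidth at most $\tau$ can be built from the empty graph by the following operations on graphs with at most $\tau+1$ named terminals: add an isolated terminal, add an edge between terminals, forget a terminal, and glue two graphs along the same set of terminals. We may require that each edge is added only once.

When we create a vertex, we choose its image in $\Gamma$, or declare that it belongs only to $\hat T$. An edge of $\hat\Gamma$ must map to an edge of $\Gamma$, and glued terminals must have the same image. The \emph{state} of a partial diagram records:
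\begin{itemize}
\item the image of each terminal, and which edges are not missing at it;
\item the number of vertices, the number of copies of $(s,s)$, and the total weight missing at forgotten vertices;
\item the type of the graph with its terminals, and the numbers of vertices and of ordered pairs of vertices of each type.
\end{itemize}
We reject an operation that uses an edge of $\Gamma$ twice at one vertex, forgets a vertex with a missing inner edge, or results in more than $N$ vertices.

By the Feferman--Vaught composition theorem (see \cite{Mak04}), the type of a tuple in the result of an operation is determined by the types of its parts in the operands. Types also tell which vertices are terminals, so nothing is counted twice when gluing. Thus the state of the result, and whether it is rejected, can be computed from the states of the operands.

There are polynomially many states. We compute all reachable ones, and store one partial diagram for each. A state without terminals determines whether its graph is the diagram of a cover, and what the cost is.
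\qed\end{proof}

It remains to show that there is a cheap cover whose diagram has small treewidth. We cannot use $T$ itself, since it may bundle together many branches that have nothing to do with each other. We will pull such branches apart.

Let $\Theta_0$ be the component of the sink in $\Theta-F$, with $F$ and $\varphi$ from Lemma~\ref{lem:place}. We take $\hat\Theta=\Theta_0$. If $\Theta_0$ is a single rectangle, we let $\hat T$ be a single node, and the diagram is a forest. Otherwise $\varphi$ is defined on all of $\Theta_0$, and we proceed as follows.

Put $\ell=\lceil r/\varepsilon\rceil$. Restrict each base or plus rectangle $z$ of $\Theta_0$ to the rows and columns adjacent to it in $\Theta_0$. Split the result into at most $(3k+1)^2$ \emph{parts}, according to row depth and column depth in $T$. In each part, choose the $\ell$ largest non-empty intersections with blocks of $T$, or all of them if there are fewer. Call these rectangles the \emph{anchors} of $z$.

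Form a graph $X$ from $\Theta_0$ by adding one vertex for each anchor, adjacent to its rows and columns. Let $\varphi$ send this vertex to the lowest common ancestor of its neighbors. Its \emph{owner} is $z$, and each vertex of $\Theta_0$ is its own owner. We write $o(x)$ for the owner of $x$. The graph $X$ is connected, and $o$ maps its edges to edges of $\Theta$.

\begin{definition}[Unfolded tree]
The nodes of $T^*$ are the pairs $\nu=(t,C)$, where $t$ is a node of $T$ and $C=C(\nu)$ is a component of $X[\varphi^{-1}(T_t)]$. The parent of $(t,C)$ is $(t',C')$, where $t'$ is the parent of $t$ and $C'\supseteq C$. For $x\in V(X)$, we let $\varphi^*(x)$ be the node $(\varphi(x),C)$ with $x\in C$.
\end{definition}

Since $X$ is connected, $T^*$ is a tree. Each rectangle $z$ has $O(1)$ anchors, and they lie at most $3k$ levels below $\varphi(z)$. With Lemma~\ref{lem:place}, this gives a constant $c\geq1$ for which the following hold.
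\begin{description}
\item[(U1)] Each node of $T^*$ has at most $c$ preimages under $\varphi^*$.
\item[(U2)] The ends of an edge of $X$ are mapped to an ancestor and a descendant in $T^*$. Their distance is the same as in $T$, and is at most $c$.
\item[(U3)] The vertices mapped to descendants of $\nu$ form the connected set $C(\nu)$.
\end{description}
The vertices of $V$ in $\Theta_0$ are mapped to distinct leaves. We identify them with these leaves and take $\hat T=T^*$. This is the \emph{unfolded cover} of $\Theta$. By (R1), $X$ has $O(n)$ vertices, so the diagram has $O(n^2)$ vertices.

\begin{lemma}\label{lem:cost}
The unfolded covers have total cost at most $3\varepsilon\mu'+O(\mu)$.
\end{lemma}
\begin{proof}
All missing edges lie in $F$, so the total of $\cut$ is at most $2w(F)=O(\mu)$.

On its own vertex set, $M(\Theta_0)$ agrees with $M$ on all entries not touched by $F\cup F_0\cup F_1$. Summed over all pieces, the number of entries where it differs from $H$ is therefore at most
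\[
|M\sd H|+w(F\cup F_0\cup F_1)\leq2\varepsilon\mu'+O(\mu).
\]

The projection from $T^*$ to $T$ does not increase distances, so $\pow(T^*)\subseteq H$. An anchor inside a block $L(t,i)\times L(t,j)$ is placed at a descendant of $t$. By (U2), it is contained in $\pow(T^*)$. So the only further contributions to $\mis$ are entries of $H$ that lie in a part but in none of its anchors.

By Lemma~\ref{lem:blocks}, $H$ meets a part in rectangles $A_i\times B_i$ with disjoint rows and disjoint columns. Suppose that the $i$th one is not an anchor. For each of the $\ell$ anchors $A_j\times B_j$, the rectangles $A_i\times B_j$ and $A_j\times B_i$ avoid $H$. Their total size is at least $2\sqrt{|A_i||B_i||A_j||B_j|}\geq2|A_i||B_i|$. These rectangles are disjoint for different pairs $(i,j)$. Hence $z$ contributes at most $|z\setminus H|/(2\ell)$.

Base rectangles lie in $H'$, plus rectangles lie in $M$, and each entry lies in at most $r$ rectangles. The further contributions thus total at most
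\[
\frac{r}{2\ell}\bigl(|H'\sd H|+|M\sd H|\bigr)\leq\varepsilon\mu'+O(\mu),
\]
as required.
\qed\end{proof}

\begin{lemma}\label{lem:width}
The diagram of an unfolded cover has treewidth $O(1)$.
\end{lemma}
\begin{proof}
Let $J$ be the disjoint union of $\hat\Gamma$ and $T^*$, with an edge from $(v,v)$ to $\varphi^*(v)$ for each $v\in\hat V$. The diagram is a minor of $J$, so it suffices to apply (K4) to $J$.

Each vertex of $J$ has two \emph{positions}. The vertex $(x,y)$ has $D$-position $y$ and $T^*$-position $\varphi^*(x)$. A node $\nu$ of $T^*$ is its own $T^*$-position, and its $D$-position is $o(x)$ for some fixed $x\in C(\nu)$. For a node $p$ of $D$, put
\[
X_p=o^{-1}(D_p),\qquad J_p=\{(x,y)\in V(\hat\Gamma)\mid y\in D_p\}\cup\{\nu\mid C(\nu)\subseteq X_p\}.
\]
All vertices of $J_p$ have their $D$-position in $D_p$. A vertex of $\hat\Gamma$ outside $J_p$ can be joined to $J_p$ only by an inner edge. Its $D$-position is then the parent or a sibling of $p$, and is adjacent to $p$ in $\bar D$. We first control the neighbors of $J_p$ in $T^*$.

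\medskip\noindent
\emph{Claim.} For each node $y$ of $D$ there is a set $R_y$ of $O(1)$ nodes of $T^*$ such that all but $O(1)$ children $p$ of $y$ satisfy $N(J_p)\cap V(T^*)\subseteq R_y$. We call such children \emph{sealed}.

\medskip
Let $B$ consist of the vertices of $X$ whose owner is an ancestor of $y$ at distance at most $\beta$. There are $O(1)$ of them. For each child $p$ of $y$, every edge of $X$ that leaves $X_p$ ends in $B$. If $B$ is empty, then each $X_p$ is empty or all of $X$, and every child is sealed.

Otherwise, let $I$ be the set of all ancestors in $T^*$ of the nodes of $\varphi^*(B)$. Let $I_j$ consist of the nodes of $I$ within distance $j$ of $\varphi^*(B)$. As $I$ is a tree with $O(1)$ leaves, $|I_{2c}|=O(1)$. Put $R_y=I_c$. For $x\in V(X)$, let $\att(x)$ be the lowest ancestor of $\varphi^*(x)$ in $I$.

Let $x\in X_p$, and let $\nu\notin I$ be an ancestor of $\varphi^*(x)$. By (U3), $C(\nu)$ is connected, contains $x$ and avoids $B$. So $\nu\in J_p$. It follows that each node of $T^*$ in $N(J_p)$ equals $\att(x)$ for some $x\in X_p$.

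Suppose now that $p$ is not sealed, so that some $x\in X_p$ has $\att(x)\notin I_c$. Follow a path in $X$ from $x$ until it first reaches $B$. It has an edge $x'x''$ with $x'\in X_p$, $\att(x')\notin I_c$ and $\att(x'')\in I_c$. Since these two values differ, the higher of $\varphi^*(x')$ and $\varphi^*(x'')$ lies in $I$. Both values then lie on the path between $\varphi^*(x')$ and $\varphi^*(x'')$, whose length is at most $c$ by (U2).

This excludes $x''\in B$, so both $x'$ and $x''$ are in $X_p$. It also shows that one of them is mapped into $I_{2c}$. By (U1), only $O(1)$ vertices are mapped there. The sets $X_p$ of different children are disjoint, which proves the claim.

\medskip
Now let $Y\subseteq V(J)$. Choose a node $y_0$ such that each component of $\bar D-y_0$ holds the $D$-positions of at most half of $Y$. Choose $\nu_0$ in $T^*$ in the same way for the $T^*$-positions. Let $A$ be the set of ancestors of $\nu_0$ at distance at most $c$, and let $Q_0$ be the set of vertices of $\Theta_0$ that $\varphi^*$ maps into $A$.

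Call a non-root node $p$ of $D$ \emph{safe} if it is sealed and $y_0\notin D_p$. Each node has $O(1)$ unsafe children. Obtain $Q_{i+1}$ from $Q_i$ by adding all unsafe children of its members. Our separator is
\[
W=A\ \cup\bigcup_{y\in Q_\beta}R_y\ \cup\ \{(x,y)\in V(\hat\Gamma)\mid y\in Q_{\beta+1}\},
\]
which has size $O(1)$. Let $J'$ be the union of the sets $J_p$ over all safe children $p$ of nodes in $Q_\beta$. The parent of such a node $p$ is in $Q_\beta$, and each sibling of $p$ is safe or in $Q_{\beta+1}$. Hence $N(J')\subseteq W$, and a component of $J-W$ is of one of two kinds.

\emph{Case 1: the component lies in $J'$.} Each of its edges lies within one of these sets $J_p$, or is an inner edge between the positions of two safe siblings. Each set $D_p$ with $p$ safe is connected in $\bar D-y_0$. So all $D$-positions of the component lie in one component of $\bar D-y_0$.

\emph{Case 2: the component avoids $J'$.} Let $x\in Q_0$ and $y\in D_x^\beta$. Walking down from $x$ to $y$, we either stay in $Q_\beta$ or enter a safe child of a node in $Q_\beta$. Thus $(x,y)\in W\cup J'$. So no vertex of the component has its $T^*$-position in $A$. By (U2), the $T^*$-positions of adjacent vertices of $J$ are an ancestor and a descendant at distance at most $c$. Hence all $T^*$-positions of the component lie in one component of $T^*-\nu_0$.

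In both cases the component contains at most half of $Y$.
\qed\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $k\geq2$ there are a constant $C_k$ and a randomized polynomial-time algorithm as follows. Given a graph $G$ on $n$ vertices, it outputs a tree with leaf set $V(G)$. With probability at least $1-2^{-n}$, the $k$-leaf power of this tree differs from $G$ in at most $C_k\cdot\opt_k(G)$ pairs.
\end{theorem}
\begin{proof}
In one round, we compute the model, the layout and the pieces by Lemma~\ref{lem:model}, Corollary~\ref{cor:layout} and Lemma~\ref{lem:sinks}. We then apply Lemma~\ref{lem:dp} to each piece, with $\tau$ from Lemma~\ref{lem:width} and a sufficiently large $N=O(n^2)$. The unfolded covers are among the candidates. By Lemma~\ref{lem:cost}, the covers we find have total cost at most $3\varepsilon\mu'+O(\mu)$. Lemma~\ref{lem:extract} then gives a new solution with
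\[
|G\sd H^+|\leq6\varepsilon\mu'+O(\mu)\leq\mu'/2+C\mu
\]
for an integer constant $C$. None of these steps needs to know $H$, $F$ or $\mu$.

Start with the edgeless graph and run $\lceil2\log_2n\rceil+1$ rounds. All of them succeed with probability at least $1-2^{-n}$. The final number of wrong entries is then an integer less than $1+2C\mu$, so it is at most $2C\mu$.
\qed\end{proof}

A \emph{Steiner $k$-power} \cite{LKJ00} is defined like a $k$-leaf power, except that $V$ may be any set of nodes of the tree. These graphs are also closed under induced subgraphs and disjoint unions. No estimate above uses that the vertices of $V$ are leaves. Dropping this requirement from Definition~\ref{def:cover} and from the MSO sentence in Lemma~\ref{lem:dp} gives the following.

\begin{corollary}
For every fixed $k\geq2$, editing a graph into a Steiner $k$-power has a randomized polynomial-time constant-factor approximation.
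\end{corollary}

\section{Closest $k$-Leaf Power has no Approximation Scheme}

We finish by strengthening the NP-hardness result of Dom et al.\ \cite{DGHN06}.

\begin{theorem}\label{thm:hard}
There is an absolute constant $\alpha>1$ such that, for every $k\geq2$, approximating $\opt_k$ within a factor $\alpha$ is NP-hard.
\end{theorem}
\begin{proof}
The $2$-leaf powers are the disjoint unions of cliques, and the case $k=2$ is due to Charikar, Guruswami and Wirth \cite{CGW05}. We reduce from this case. Let $k\geq3$, $h=\lfloor k/2\rfloor+1$ and $g=k-h-1\geq0$.

Build a tree from paths that start at a node $t_0$. For $0\leq i\leq g$, one path of length $k-h-i$ ends in a leaf $u_{2i+1}$. For $0\leq i<g$, one path of length $k-h-i$ ends in $u_{2i+2}$, and two paths of length $h+i+1$ end in $v_{2i+1}$ and $v_{2i+2}$. The paths to $u_{2i+2}$ and $v_{2i+1}$ share their first edge. Otherwise the paths meet only in $t_0$. In the $k$-leaf power of this tree, $u_j$ is adjacent to $v_1,\ldots,v_{j-1}$ and not to $v_j$.

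Given a graph $G$ on $n$ vertices, let $X$ be the disjoint union of $n^3$ copies of $G$. Add $X$ to the above $k$-leaf power, joined to every $u_j$ and to no $v_j$. Then replace each $u_j$ and each $v_j$ by $n^5+1$ true twins. Call the result $G^*$.

Any disjoint union of cliques on $V(X)$ can be realized with its leaves at distance $h$ from $t_0$, by giving each clique a private branch. True twins can be realized as sibling leaves. Hence $\opt_k(G^*)\leq n^3\opt_2(G)\leq n^5/2$.

Conversely, take the root of an optimal solution for $G^*$. Each twin class contains a vertex not involved in any edit, and we call these vertices $u_j$ and $v_j$ again. Let $\Delta_j$ be the diameter in the root of $X_j=V(X)\cup\{v_1,\ldots,v_{j-1}\}$. All of $X_j$ is within distance $k$ of the leaf $u_j$, so $\Delta_{2g+1}\leq2k-2$. For $j\leq2g$ and $x,x'\in X_j$, the four-point condition \cite{Bun74} gives
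\[
\dist(x,x')+\dist(u_j,v_j)\leq k+\Delta_{j+1}.
\]
Since $\dist(u_j,v_j)>k$, we get $\Delta_j\leq\Delta_{j+1}-1$. Thus $\Delta_1\leq2k-2-2g=2h$, and $V(X)$ lies within distance $h$ of some node $t$.

In the solution, the vertices of $X$ at distance less than $h$ from $t$ form a clique. Those at distance exactly $h$ induce a disjoint union of cliques, since they all have the same depth below $t$. Suppose that the first clique meets $s$ copies of $G$. Then
\[
\opt_k(G^*)\geq(n^3-s)\opt_2(G)+\binom s2\geq(n^3-n^2)\opt_2(G),
\]
where we used $sa-\binom s2\leq a(a+1)/2$ for $a=\opt_2(G)\leq n^2/2$. So $\opt_k(G^*)/n^3$ lies between $(1-1/n)\opt_2(G)$ and $\opt_2(G)$, and the hardness carries over.
\qed\end{proof}

\section{Conclusion}

For every fixed threshold $k$, a tree can be fitted to arbitrary closeness data with at most a constant times the least possible number of errors, and this constant cannot be brought arbitrarily close to $1$ under standard assumptions. The only randomized step is the algorithm in (K1). A deterministic version of it would make Theorem~\ref{thm:main} deterministic.

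Our approximation factor and the exponent of our running time are both very large, and we have not tried to optimize them. We leave open whether either can be made independent of $k$. By the hardness of recognition with $k$ given in unary \cite{DLN26}, the running time cannot be polynomial in both $n$ and $k$ unless $\mathsf{NP}=\mathsf{RP}$. It would also be useful to have a practical algorithm with a small factor for $k=3$ and $k=4$.

\end{document}
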